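\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,float,geometry}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\ex}[1]{\mathbb{E}\left[#1\right]}
\begin{document}
\title{An Elementary Approximation Algorithm\\ for Stochastic Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Adamczyk, Grandoni and Mukherjee gave a $2.845$-approximation for weighted \emph{Stochastic Matching} with timeouts in bipartite graphs. We give a short, self-contained proof of their theorem, with the slightly better factor $48/17<2.824$. After the standard LP is solved, the nodes of one side take turns in uniformly random order, and each tries every incident edge with probability exactly half its LP value. The analysis is a union bound and Markov's inequality. It needs no dependent rounding of the graph, no second algorithm for large probabilities, and no numerical optimization. The same method also yields their results for general graphs and for the online problem.
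\end{abstract}

\section{Introduction}

An instance of \emph{Stochastic Matching} is a simple graph $G=(V,E)$ with a probability $p_e\in(0,1]$ and a profit $w_e>0$ on each edge, and a positive integer \emph{timeout} $t_v$ on each node. Edges are present independently with the given probabilities, and an algorithm finds out about them by adaptive \emph{probes}. Write $\delta(v)$ for the set of edges at $v$. Call $v$ \emph{available} while it is unmatched and fewer than $t_v$ edges of $\delta(v)$ have been probed. An edge may be probed once, and only if both its endpoints are available. If it is present, it joins the matching for good. An \emph{expected $\alpha$-approximation} is a polynomial-time algorithm whose expected profit is at least $\ex{OPT}/\alpha$, where $OPT$ is the profit of the best probing strategy.

In \emph{Online Stochastic Matching with Timeouts}, the graph is bipartite, with items $A$ and buyer types $B$, and only the buyer types have timeouts. In each of $n$ rounds a buyer arrives. Her type $b$ is drawn independently from a known distribution whose probabilities are multiples of $1/n$. She receives fresh copies of the edges of $\delta(b)$. Before the next round we may probe up to $t_b$ of those leading to unsold items, stopping at the first one that is present.

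\subsection{Our Results}

Our purpose is a simpler proof of the main theorem of Adamczyk, Grandoni and Mukherjee~\cite{AGM15}, which is the following statement with $2.845$ in place of $48/17$.

\begin{theorem}\label{thm:bip}
Stochastic Matching in bipartite graphs admits an expected $48/17$-approximation, and $48/17<2.824$.
\end{theorem}

The proof in~\cite{AGM15} applies the dependent rounding of Gandhi et al.~\cite{GKPS06} to an LP solution and probes the resulting edges in a non-uniform random order. An integral estimate, negative correlation and Jensen's inequality then give the factor $3$. To get below $3$, that algorithm is balanced against a second one, at a probability threshold found numerically.

We let each node of one side act on its own, with one subroutine that tries every incident edge with probability exactly half its LP value. The halving loses a factor $2$, but it also halves the demand on the other side. When a node there is needed, it is still available with probability at least $1-\frac14-\frac1{24}$, where $\frac14$ pays for being matched and $\frac1{24}$ for timing out. The complete proof is in Section~\ref{sec:bip}.

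The other two theorems of~\cite{AGM15}, with factors $3.709$ and $4.07$, follow from the same subroutine (Sections~\ref{sec:gen} and~\ref{sec:onl}).

\begin{theorem}\label{thm:gen}
Stochastic Matching in general graphs admits an expected $48/13$-approximation, and $48/13<3.693$.
\end{theorem}

\begin{theorem}\label{thm:onl}
Online Stochastic Matching with Timeouts admits an expected $8/3$-approximation.
\end{theorem}

\subsection{Related work}

The problem is due to Chen et al.~\cite{CIKMR09}. Bansal et al.~\cite{BGLMNR12} introduced the LP used here and obtained the factor $3$ for weighted bipartite graphs.

Better factors than ours are known, and our contribution is the simplicity of the proof. For bipartite graphs, Adamczyk et al.~\cite{ABGSSX20} reach $1/0.39$ by refining the scheme of~\cite{AGM15}. Derakhshan, Ghasemi and MacRury~\cite{DGM26} reach $1/0.58$, using a configuration LP and a contention resolution scheme whose analysis needs an exchange argument. For general graphs, Baveja et al.~\cite{BCNSX18} obtain $3.224$. The factors $1/0.382$ of Brubach et al.~\cite{BGMMS21} and $1/0.395$ of Pollner et al.~\cite{PRSW22} require all timeouts to be at least $2$, and also rely on such an exchange argument (see~\cite{DGM26}). For the online problem, Brubach et al.~\cite{BSSX18} obtain $1/0.46$.

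Our ingredients have the following sources. Probing with probability exactly half the LP value, with the help of simulated probes, appears in the online algorithm of~\cite{AGM15}, where it rests on dependent rounding and Monte Carlo estimates. Building an algorithm from such a one-node subroutine is the framework of~\cite{BSSX18}, which Section~\ref{sec:onl} follows. Our subroutine is explicit. It combines systematic sampling~\cite{Madow49}, the sorting argument of Shmoys and Tardos~\cite{ST93} (brought to Stochastic Matching by Li and Mestre~\cite{LM10}), and the one-unit case of Alaei's ``magician'' rule~\cite{Alaei14}.

The closest outer algorithm is that of~\cite{DGM26}, which, like~\cite{BM23}, processes one side in random order and uses simulated probes. Random node orders in general graphs without timeouts are studied in~\cite{FTWWZ21}. What we add is the explicit combination in Lemma~\ref{lem:star}, and the observation that after halving an elementary count handles the remaining timeouts (Lemmas~\ref{lem:bip} and~\ref{lem:gen}).

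\section{Stochastic Matching}

\subsection{Bipartite graphs}\label{sec:bip}

Let $x$ be an optimal solution of the following linear program, and let $LP$ be its value:
\begin{align}
\max\ & \sum_{e\in E}w_ep_ex_e \nonumber\\
\text{s.t. } & \sum_{e\in\delta(v)}p_ex_e\le 1, && \forall v\in V;\label{eq:match}\\
& \sum_{e\in\delta(v)}x_e\le t_v, && \forall v\in V;\label{eq:time}\\
& 0\le x_e\le 1, && \forall e\in E.\nonumber
\end{align}

\begin{lemma}[\cite{BGLMNR12}]\label{lem:lp}
In any graph, $LP\ge\ex{OPT}$.
\end{lemma}

\begin{proof}
A strategy that probes $e$ with probability $y_e$ matches it with probability $p_ey_e$. It matches each node $v$ at most once and probes at most $t_v$ edges of $\delta(v)$. So $y$ is feasible, and its value is the expected profit of the strategy.\qed
\end{proof}

It therefore suffices to probe every edge $e$ with probability at least $\frac{17}{48}x_e$.

\paragraph{Subroutine for a node.}
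The subroutine for $v$ \emph{tries} edges of $\delta(v)$. A try of $e$ succeeds with probability $p_e$, independently of the past.
\begin{enumerate}
\item Sort $\delta(v)$ by non-decreasing $p_e$. In this order, starting from $0$, assign to the edges consecutive half-open intervals of lengths $x_e$. Draw $U$ uniformly from $[0,1)$. Let $e_1,\dots,e_m$ be, from left to right, the edges whose intervals contain one of the points $U,U+1,U+2,\dots$
\item For $i=1,\dots,m$, try $e_i$ with probability $1/(2-s_i)$, where $s_i=\sum_{h<i}p_{e_h}$. Stop as soon as a try succeeds.
\end{enumerate}

\begin{lemma}\label{lem:star}
The subroutine is well defined, makes at most $t_v$ tries, and tries each $e\in\delta(v)$ with probability exactly $x_e/2$.
\end{lemma}

\begin{proof}
The intervals have total length at most $t_v$, so $m\le t_v$. Since $x_e\le1$, the interval of $e$ contains one of the points with probability $x_e$, and never contains two.

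Over the interval of each edge $e$, draw a rectangle of height $p_e$. This gives a non-decreasing staircase, of area at most $1$ by~\eqref{eq:match}. For $h<m$, its area between the points $U+h-1$ and $U+h$ is at least its height at $U+h-1$, which is $p_{e_h}$. Hence every $s_i$ is at most $1$, and $1/(2-s_i)$ is a probability.

Now fix $U$. We show by induction that each $e_i$ is tried with probability $\frac12$. If this holds for all $h<i$, then the subroutine stops at $e_h$ with probability $p_{e_h}/2$. So it reaches $e_i$ with probability $1-s_i/2$, and tries it with probability $(1-s_i/2)/(2-s_i)=\frac12$.\qed
\end{proof}

\paragraph{The algorithm.}
Let $A$ and $B$ be the two sides of $G$. We run Algorithm~\ref{alg:bip}.

\begin{algorithm}[H]
\caption{Bipartite Stochastic Matching.}\label{alg:bip}
The nodes of $A$ take turns in uniformly random order. In its turn, $a$ runs its subroutine, and a try of $ab$ is carried out as follows.
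\begin{enumerate}
\item[(a)] If $b$ is available, probe $ab$. The try succeeds if the edge is present.
\item[(b)] Otherwise \emph{simulate} the probe by a coin with success probability $p_{ab}$. A success ends the turn but matches nothing.
\end{enumerate}
\end{algorithm}

Every probe is legal: $b$ is checked explicitly, while $a$ makes at most $t_a$ tries and stops at its first success. A try has the same success probability in cases (a) and (b), so the law of a run of the subroutine does not depend on what happened before it. Thus \emph{the runs are independent of each other and of the order}.

\begin{lemma}\label{lem:bip}
For every edge $ab$, node $b$ is available at the start of $a$'s turn with probability at least $17/24$.
\end{lemma}

\begin{proof}
Let $k=t_b$. By~\eqref{eq:match}, we can raise the probabilities $p_f$, $f\in\delta(b)$, to numbers $r_f\in[p_f,1]$ with $\sum_f r_fx_f=\min\{1,\sum_f x_f\}$. By~\eqref{eq:time},
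\begin{equation}\label{eq:split}
\sum_{f\in\delta(b)}r_fx_f\le1,\qquad\sum_{f\in\delta(b)}(1-r_f)x_f\le k-1.
\end{equation}
For the analysis only, color the tries of edges in $\delta(b)$. Successful tries are red. Failed tries are made red or blue by independent coins, biased so that a try of $f$ is red with overall probability $r_f$. By Lemma~\ref{lem:star} and~\eqref{eq:split}, the expected number of red tries is at most $\frac12$, and that of blue tries is at most $\frac{k-1}2$. Different edges of $\delta(b)$ belong to different runs, so they are tried and colored independently.

If $b$ is unavailable at the start of $a$'s turn, then there has been a red try, or there have been at least $k$ blue tries. Any other node of $A$ precedes $a$ with probability $\frac12$, so the first event has probability at most $\frac12\cdot\frac12=\frac14$.

The second event has probability $0$ if $k=1$. Otherwise, for $2\le j\le k$, count the ordered $j$-tuples of distinct blue tries made before $a$'s turn. Any $j$ other nodes of $A$ all precede $a$ with probability $\frac1{j+1}$. By independence, the expected count is at most $\frac1{j+1}\left(\frac{k-1}2\right)^j$. In the second event the count is at least $k(k-1)\cdots(k-j+1)$. By Markov's inequality with $j=\min\{k,3\}$, that event has probability at most
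\[
\frac{1/12}{2}=\frac1{24}\quad\text{if }k=2,\qquad\qquad
\frac{(k-1)^3/32}{k(k-1)(k-2)}=\frac1{32}\left(1+\frac1{k(k-2)}\right)\le\frac1{24}\quad\text{if }k\ge3.
\]
So $b$ is available with probability at least $1-\frac14-\frac1{24}=\frac{17}{24}$.\qed
\end{proof}

Edge $ab$ is probed exactly when $b$ is available at the start of $a$'s turn and $a$ tries $ab$. The first event depends only on the order and the other runs, so the two are independent. By Lemmas~\ref{lem:star} and~\ref{lem:bip},
\[
\pr{ab\text{ is probed}}\ge\frac{17}{24}\cdot\frac{x_{ab}}2=\frac{17}{48}\,x_{ab}.
\]
The expected profit is thus at least $\frac{17}{48}LP\ge\frac{17}{48}\ex{OPT}$, which proves Theorem~\ref{thm:bip}.

\subsection{General graphs}\label{sec:gen}

We keep the LP and the subroutine, but now all nodes take turns, in uniformly random order. A try of $uv$ by $v$ is a probe if $u$ precedes $v$ and is available, and is simulated otherwise. Only the later endpoint of an edge can probe it, so no edge at $v$ is probed before $v$'s turn. Hence all probes are legal. As before, the runs are independent of each other and of the order.

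\begin{lemma}\label{lem:gen}
Let $uv$ be an edge. Given that $u$ precedes $v$, node $u$ is available at the start of $v$'s turn with probability at least $13/24$.
\end{lemma}

\begin{proof}
Let $k=t_u$ and $\mu=\frac{k-1}2$. Color the tries of edges in $\delta(u)$ as in Lemma~\ref{lem:bip}, whichever endpoint makes them. The tries made by $u$ include, in expectation, at most $\frac12$ red ones and at most $\mu$ blue ones. The same holds for the tries made by the neighbors of $u$.

A probe of $uc$ before $v$'s turn is of one of two kinds, which we call \emph{relevant} tries. Either it is a try by $u$ and $c$ precedes $u$, or it is a try by $c$ and $c$ lies between $u$ and $v$. Each of these two positions of $c$ has probability $\frac13$. So a relevant red try occurs with probability at most $\frac13\cdot\frac12+\frac13\cdot\frac12=\frac13$.

It remains to show that at least $k$ relevant blue tries occur with probability at most $\frac18$. For $k=1$ there are none. For $2\le j\le k$, count the ordered $j$-tuples of distinct relevant blue tries. Such a tuple involves $j$ distinct neighbors of $u$ other than $v$. Fix which $i$ of its entries are tries by $u$, in one of $\binom ji$ ways. The neighbors then lie in the required positions with probability $2\,i!\,(j-i)!/(j+2)!$.

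Since $u$ makes at most $k$ tries, for $i\ge1$ its run contains in expectation at most $\mu(k-1)^{i-1}=2^{i-1}\mu^i$ ordered $i$-tuples of distinct blue tries. By independence, the other $j-i$ entries contribute a factor of at most $\mu^{j-i}$. Summing over $i=0,\dots,j$, the expected count is at most
\[
\frac{2\mu^j}{(j+1)(j+2)}\Bigl(1+\sum_{i=1}^j2^{i-1}\Bigr)=\frac{2(k-1)^j}{(j+1)(j+2)}.
\]
Markov's inequality now gives the bound $\frac{k-1}{6k}\le\frac18$ for $2\le k\le4$ (take $j=2$), and $\frac{(k-1)^2}{10k(k-2)}\le\frac18$ for $k\ge5$ (take $j=3$). So $u$ is available with probability at least $1-\frac13-\frac18=\frac{13}{24}$.\qed
\end{proof}

Whichever endpoint of $e$ comes later tries $e$ with probability $x_e/2$, independently of the order and the earlier runs. So $e$ is probed with probability at least $\frac{13}{48}x_e$, and Theorem~\ref{thm:gen} follows from Lemma~\ref{lem:lp}.

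\section{Online Stochastic Matching with Timeouts}\label{sec:onl}

By splitting types into copies, we may assume that there are $n$ types, each of probability $1/n$. Let $x$ be an optimal solution of the LP of Section~\ref{sec:bip}, with constraint~\eqref{eq:time} dropped for items. Its value $LP$ bounds the profit of every online strategy~\cite{BGLMNR12}. Indeed, let $y_{ab}$ be the expected number of copies of $ab$ that the strategy probes. Each item is sold at most once, and in expectation one buyer of each type arrives. So $y$ is feasible as in Lemma~\ref{lem:lp}, and its value is the expected profit.

\paragraph{The algorithm.}
Each buyer runs the subroutine for her type, with fresh randomness. A try of $ab$ is a probe if $a$ is unsold, and is simulated otherwise. (All her coins can be tossed on arrival, which fixes her list of probes in advance.)

\paragraph{Analysis.}
By Lemma~\ref{lem:star}, each round tries $ab$ with probability $x_{ab}/(2n)$, independently of earlier rounds. By~\eqref{eq:match}, a round therefore sells $a$ with probability at most $1/(2n)$. So $a$ is unsold at the start of round $i$ with probability at least $1-\frac{i-1}{2n}$, and the expected number of probes of copies of $ab$ is at least
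\[
\sum_{i=1}^n\frac{x_{ab}}{2n}\left(1-\frac{i-1}{2n}\right)\ge\frac38\,x_{ab}.
\]
The expected profit is at least $\frac38LP$, which proves Theorem~\ref{thm:onl}.

\end{document}
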